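\documentclass{amsart}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ach}{\mathrm{CH}}
\newcommand{\ch}{\underline{\mathrm{CH}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Chow rings of direct sums of matroids via face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pielasa's decomposition of the Chow ring $\ch(M\oplus N)$ as a graded $\ch(M)\ot\ch(N)$-module. The decomposition already holds for the face ring of a product of two bounded posets, where it follows from one quadratic identity and one bijection on multichains. The theorem for matroids is a quotient of this statement. The proof uses no Poincar\'e duality, Bergman fans or Chow functions, works over the integers, and also gives the dual and the augmented decompositions.
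\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be loopless matroids on disjoint ground sets. The lattice of flats of $M\oplus N$ is the product of the lattices of flats of $M$ and $N$. The Chow ring $\ch(M\oplus N)$, however, is in general larger than $\ch(M)\ot\ch(N)$, and one would like to describe it as a module over that ring. Write $M^F$ for the restriction of $M$ to a flat $F$ and $M_F$ for the contraction by $F$. When $N$ is a single coloop, the answer is part of the semi-small decomposition of Braden, Huh, Matherne, Proudfoot and Wang \cite{ssd}:
\[
\ch(M\oplus N)\simeq \ch(M)\oplus\bigoplus_{F\neq\emptyset}\ch(M^F)\ot\ch(M_F)[-1].
\]

Pielasa \cite{Pie} found the answer for arbitrary $N$. His proof maps the proposed summands to $\ch(M\oplus N)$ and shows that the resulting map is injective. This step uses Poincar\'e duality \cite{AHK}, orthogonality relations between the summands, and a computation of the pairing on them. He then compares Hilbert functions, using a product formula for the Chow functions of Ferroni, Matherne and Vecchi \cite{FMV} and the theorem that these functions compute Hilbert series of Chow rings.

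Our starting point is that every linear relation of $\ch(M\oplus N)$ is pulled back from $M$ or from $N$, once the presentation is suitably chosen. It is therefore enough to find the decomposition before these relations are imposed. At that stage the ring is a face ring, which has an evident monomial basis, and the problem becomes elementary.

\subsection{Main results}

We take Chow rings with integer coefficients. Tensoring with $\mathbb Q$ gives the statements as they appear in \cite{Pie}. The module structures are those of \cite{Pie} and are recalled in Section~\ref{secmaps}. Our main purpose is to prove the following.

\begin{theorem}[{\cite[Theorem 1.2]{Pie}}]\label{thmmain}
As graded $\ch(M)\ot\ch(N)$-modules,
\[
\ch(M\oplus N)\simeq \ch(M)\ot\ch(N)\ \oplus\ \bigoplus_{F,G}\ch(M^F)\ot\ch(N^G)\ot\ch(M_F\oplus N_G)[-1],
\]
where $F$ and $G$ range over the nonempty flats of $M$ and $N$.
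\end{theorem}

We deduce it from a statement about posets. For a finite poset $P$ with least element $\hz$ and greatest element $\ho$, let $R(P)$ be the face ring of the order complex of $P\setminus\{\hz\}$ (Definition~\ref{defR}). Put $P^p=[\hz,p]$ and $P_p=[p,\ho]$.

\begin{theorem}\label{thmposet}
Let $P$ and $Q$ be finite bounded posets. As graded $R(P)\ot R(Q)$-modules,
\[
R(P\times Q)\simeq R(P)\ot R(Q)\ \oplus\bigoplus_{p>\hz,\ q>\hz}R(P^p)\ot R(Q^q)\ot R(P_p\times Q_q)[-1].
\]
\end{theorem}

The proof has two steps. The natural map from right to left is surjective because of the quadratic identity \eqref{eqquad}. The two sides have the same rank in each degree because of the bijection in Proposition~\ref{propcount}. No theorem about Chow rings is used, here or in the passage to Theorem~\ref{thmmain}.

The other module decompositions of \cite{Pie} also follow from Theorem~\ref{thmposet}. Here $\ach$ denotes the augmented Chow ring.

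\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{Pie}}]\label{thmdual}
As graded modules over $\ch(M)\ot\ch(N)$ and over $\ach(M)\ot\ach(N)$ respectively,
\begin{align*}
\ch(M\oplus N)&\simeq \ch(M)\ot\ch(N)\ \oplus\ \bigoplus_{F,G}\ch(M^F\oplus N^G)\ot\ch(M_F)\ot\ch(N_G)[-1],\\
\ach(M\oplus N)&\simeq \ach(M)\ot\ach(N)\ \oplus\ \bigoplus_{F,G}\ach(M^F\oplus N^G)\ot\ch(M_F)\ot\ch(N_G)[-1],
\end{align*}
where $F$ and $G$ range over the proper flats of $M$ and $N$.
\end{theorem}

\subsection{Relation to earlier work}

Theorems~\ref{thmmain} and~\ref{thmdual} are Pielasa's, and so is the recipe for the maps, which we lift to face rings. His closing remark states, without proof, that surjectivity on Chow rings can be obtained from the defining relations. The pullback and pushforward maps on Chow rings come from \cite{ssd}. A variable for the top flat appears in \cite{FY}, and variables for all flats appear in \cite[Section 4]{parity}. The identity \eqref{eqquad} has the form of Keel's relation for a blowup in codimension two \cite{Keel}, and similar quadratic relations underlie Larson's straightening law \cite{Lar}. Splitting the face ring of a subdivision along the faces of the base is in the spirit of Stanley's local $h$-vectors \cite{Sta}. What we add is Theorem~\ref{thmposet}, its proof, and the reduction of the matroid statements to it.

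We know of no complete earlier proof of Theorem~\ref{thmmain} other than the one described above. For realizable matroids, \cite[Section 4]{Pie} also sketches an interpretation through iterated blowups of a $\mathbb P^1$-bundle. Combinatorial versions of such blowups are studied in \cite[Section 5]{EFMPV} and \cite{CFL}. A proof along those lines would need the intermediate fans, the identification of the centres, and the bundle and blowup formulas for Chow rings of fans. None of these enters our argument.

\section{Preliminaries}

Posets are finite and bounded, and may have a single element. Tensor products are over $\Z$, all variables have degree one, and $[-1]$ raises degrees by one. A matroid and its ground set are denoted by the same letter.

\subsection{Face rings and Chow rings}

\begin{definition}\label{defR}
For a poset $P$, let $R(P)$ be the quotient of $\Z[x_a\mid a\in P]$ by the relation $\sum_{a\in P}x_a=0$ and the \emph{incomparability relations} $x_ax_b=0$ for incomparable $a,b$.
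\end{definition}

If $p$ is comparable to every element of $P$, then $x_p$ occurs only in the linear relation and can be eliminated. Taking $p=\hz$ leaves only monomial relations. Hence $R(P)$ has a $\Z$-basis of monomials $x_{a_1}\cdots x_{a_r}$, indexed by the set of multichains
\[
\C(P):=\{(a_1,\dots,a_r)\mid r\geq0,\ \hz<a_1\leq\dots\leq a_r\}.
\]

We recall the definitions of the two Chow rings of a loopless matroid $M$ from \cite{ssd}. The ring $\ch(M)$ has a generator $x_F$ for each nonempty proper flat. Its relations are the incomparability relations and the requirement that $\alpha=\sum_{F\ni i}x_F$, or equivalently $\beta=\sum_{F\not\ni i}x_F$, be independent of $i\in M$. The ring $\ach(M)$ has a generator $x_F$ for each proper flat and a generator $y_i$ for each $i\in M$. Its relations are the incomparability relations, $y_i=\sum_{F\not\ni i}x_F$, and $y_ix_F=0$ for $i\notin F$. For the empty matroid both rings are $\Z$.

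Write $R(M)$ for the ring of Definition~\ref{defR} attached to the lattice of all flats of $M$. For $i\in M$, define an element and an ideal of $R(M)$ by
\[
y_i:=\sum_{F\not\ni i}x_F,\qquad I_i(M):=(x_F\mid i\notin F).
\]
The definitions above then become
\begin{equation}\label{eqpres}
\ch(M)=R(M)\Big/\sum_{i\in M}y_iR(M),\qquad \ach(M)=R(M)\Big/\sum_{i\in M}y_iI_i(M).
\end{equation}
Indeed, the linear relations in the first quotient say exactly that $x_\emptyset=-\beta$ and $x_M=-\alpha$ for every choice of $i$. For the second quotient, eliminate $x_M$.

\subsection{Pullback and pushforward maps}

In the ring of an interval, we read $x_a$ as $0$ if $a$ lies outside the interval.

\begin{lemma}\label{lempull}
For $p\in P$, the formula $x_a\mapsto x_a\ot1+1\ot x_a$ defines a surjective ring homomorphism
\[
\varphi^p:R(P)\to R(P^p)\ot R(P_p).
\]
The formula $\psi^p(\varphi^p(f))=x_pf$ defines a homomorphism of graded $R(P)$-modules
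\[
\psi^p:R(P^p)\ot R(P_p)[-1]\to R(P).
\]
\end{lemma}

\begin{proof}
Let $J\subseteq R(P)$ be the ideal generated by the $x_a$ with $a$ incomparable to $p$. Eliminate $x_p$ from $R(P)/J$, from $R(P^p)$ and from $R(P_p)$. Then both $R(P)/J$ and $R(P^p)\ot R(P_p)$ are presented by the $x_a$ with $a<p$ or $a>p$, subject to the incomparability relations. This identification sends $x_p=-\sum_{a\ne p}x_a$ to $x_p\ot1+1\ot x_p$. Thus $\varphi^p$ is well defined and surjective, with kernel $J$. Since $x_pJ=0$, the map $\psi^p$ is well defined, and it is $R(P)$-linear by its formula.
\end{proof}

For a flat $F$ of $M$, the target of $\varphi^F$ is $R(M^F)\ot R(M_F)$. Since the variables of $R(M^F)$ sum to zero,
\begin{equation}\label{eqy}
\varphi^F(y_i)=y_i\ot1\ \text{ if }i\in F,\qquad \varphi^F(y_i)=1\ot y_i\ \text{ if }i\notin F.
\end{equation}
So $\varphi^F$ induces a map $\ch(M)\to\ch(M^F)\ot\ch(M_F)$. For $F$ nonempty and proper, this map sends $x_F$ to $-\alpha\ot1-1\ot\beta$. It sends any other $x_K$ to $x_K\ot1$, $1\ot x_{K\setminus F}$ or $0$, according as $K$ is below, above or incomparable to $F$. It is therefore the pullback used in \cite{ssd,Pie}. In the same way, $\varphi^F$ induces their pullback $\ach(M)\to\ach(M^F)\ot\ch(M_F)$.

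\section{Construction of the maps and proof of surjectivity}\label{secmaps}

Fix posets $P$ and $Q$, and put $S:=R(P)\ot R(Q)$.

\begin{definition}
We make $R(P\times Q)$ an $S$-algebra through the homomorphism
\[
\iota=\iota_{P,Q}:S\to R(P\times Q),\qquad x_a\ot1\mapsto\sum_{b\in Q}x_{(a,b)},\qquad 1\ot x_b\mapsto\sum_{a\in P}x_{(a,b)}.
\]
\end{definition}

This respects the relations. Each of the two sums of variables goes to the sum of all variables, and two pairs are incomparable as soon as they are incomparable in one coordinate.

For $z=(p,q)$ we have, up to the order of the tensor factors,
\begin{equation}\label{eqcomm}
\varphi^z\circ\iota_{P,Q}=(\iota_{P^p,Q^q}\ot\iota_{P_p,Q_q})\circ(\varphi^p\ot\varphi^q).
\end{equation}
Indeed, both sides send $x_a\ot1$ to $\sum_b\big(x_{(a,b)}\ot1+1\ot x_{(a,b)}\big)$, and symmetrically for $1\ot x_b$.

\begin{definition}
For $z=(p,q)\in P\times Q$, let
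\[
T_z:=R(P^p)\ot R(Q^q)\ot R(P_p\times Q_q),
\]
regarded as an $S$-algebra through $\varphi^p\ot\varphi^q$ followed by $\id\ot\iota_{P_p,Q_q}$. Define
\[
u_z:=\psi^z\circ(\iota_{P^p,Q^q}\ot\id):\ T_z[-1]\to R(P\times Q).
\]
\end{definition}

The map $u_z$ is $S$-linear by \eqref{eqcomm} and Lemma~\ref{lempull}. The module structures in Theorem~\ref{thmmain} are defined in \cite{Pie} by the same formulas, with Chow rings in place of $R$.

Call $z=(p,q)$, and also the variable $x_z$, \emph{mixed} if $p>\hz$ and $q>\hz$. Every element above a mixed element is mixed.

\begin{prop}\label{propsurj}
The homomorphism of graded $S$-modules
\[
\Phi:=\iota\oplus\bigoplus_{z\text{ mixed}}u_z:\ S\oplus\bigoplus_{z\text{ mixed}}T_z[-1]\longrightarrow R(P\times Q)
\]
is surjective.
\end{prop}

\begin{proof}
The image $V$ of $\Phi$ is an $S$-submodule containing $1$. The mixed variables generate $R(P\times Q)$ as an $S$-algebra. Indeed, $x_{(a,\hz)}=\iota(x_a\ot1)-\sum_{b>\hz}x_{(a,b)}$ for $a>\hz$, symmetrically for $x_{(\hz,b)}$, and $x_{(\hz,\hz)}$ is minus the sum of the other variables.

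For mixed $z$, let $A_z$ be the $S$-subalgebra generated by the $x_w$ with $w>z$. The indices of a nonzero, nonconstant monomial in the mixed variables form a chain, so the monomial lies in $A_z[x_z]$ for its least index $z$. It therefore suffices to show that $A_z[x_z]\subseteq V$, which we do by descending induction on $z=(p,q)$.

Applying the induction hypothesis to the least index of each monomial gives $A_z\subseteq V$. We also have $x_zA_z\subseteq V$, because $x_zm=u_z(1\ot1\ot m)$ for every monomial $m$ in the $x_w$ with $w>z$. Finally, $(p,b)$ and $(a,q)$ are incomparable whenever $b\not\geq q$ and $a\not\geq p$. Hence
\begin{equation}\label{eqquad}
0=\Big(\sum_{b\not\geq q}x_{(p,b)}\Big)\Big(\sum_{a\not\geq p}x_{(a,q)}\Big)=(c-x_z)(d-x_z),
\end{equation}
where
\[
c=\iota(x_p\ot1)-\sum_{b>q}x_{(p,b)}\qquad\text{and}\qquad d=\iota(1\ot x_q)-\sum_{a>p}x_{(a,q)}
\]
lie in $A_z$. So $x_z$ satisfies a monic quadratic equation over $A_z$, and $A_z[x_z]=A_z+x_zA_z\subseteq V$.
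\end{proof}

\section{Hilbert functions and multichains of posets}

\begin{prop}\label{propcount}
In each degree, the source and the target of $\Phi$ are free abelian groups of the same finite rank.
\end{prop}

\begin{proof}
In view of the monomial bases, we need a bijection
\[
\C(P\times Q)\ \longleftrightarrow\ \C(P)\times\C(Q)\ \sqcup\bigsqcup_{(p,q)\text{ mixed}}\C(P^p)\times\C(Q^q)\times\C(P_p\times Q_q)
\]
that preserves the total number of terms on the first part and lowers it by one on the others.

For $\mathbf a=(a_1,\dots,a_r)\in\C(P)$ and $\mathbf b=(b_1,\dots,b_s)\in\C(Q)$, set $a_0=\hz$ and $b_0=\hz$, and call
\[
h(\mathbf a,\mathbf b):=\big((a_1,\hz),\dots,(a_r,\hz),(a_r,b_1),\dots,(a_r,b_s)\big)\in\C(P\times Q)
\]
a \emph{hook}. A hook determines $\mathbf a$ and $\mathbf b$, so the hooks account for the part $\C(P)\times\C(Q)$.

Initial segments of hooks are hooks. A multichain obtained by appending one term $(p,q)$ to $h(\mathbf a,\mathbf b)$ fails to be a hook exactly when $p>a_r$ and $q>\hz$. So, cutting after the longest initial hook, we see that the remaining elements of $\C(P\times Q)$ are precisely the sequences
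\[
h(\mathbf a,\mathbf b),\ \underbrace{z,\dots,z}_{k+1},\ \mathbf w
\]
with $z=(p,q)$ mixed, $a_r<p$, $b_s\leq q$, $k\geq0$ and $\mathbf w\in\C(P_p\times Q_q)$, and that each has only one such expression. Send this sequence to the triple
\[
\big((a_1,\dots,a_r,\underbrace{p,\dots,p}_{k}),\ \mathbf b,\ \mathbf w\big)
\]
in the part indexed by $z$. Every element of $\C(P^p)$ arises from exactly one pair $(\mathbf a,k)$ with $a_r<p$, so this is the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmposet}]
A surjection between free abelian groups of the same finite rank is bijective. So $\Phi$ is an isomorphism by Propositions~\ref{propsurj} and~\ref{propcount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $P$ and $Q$ be the lattices of flats of $M$ and $N$. Each $i\in M\sqcup N$ gives an element $y_i$ of $S=R(M)\ot R(N)$. Let $Y$ be the ideal generated by these elements, so that $S/Y=\ch(M)\ot\ch(N)$ by \eqref{eqpres}. We tensor the isomorphism $\Phi$ over $S$ with $S/Y$.

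The definition of $\iota$ gives $\iota(y_i)=y_i$, so the target becomes $\ch(M\oplus N)$. By the same identity and \eqref{eqy}, the element $y_i$ acts on
\[
T_{(F,G)}=R(M^F)\ot R(N^G)\ot R(M_F\oplus N_G)
\]
as the element $y_i$ of the unique factor whose ground set contains $i$. So $T_{(F,G)}$ becomes $\ch(M^F)\ot\ch(N^G)\ot\ch(M_F\oplus N_G)$, with the required module structure.
\end{proof}

This completes the proof of the main theorem. As in \cite[Corollary 1.6]{Pie}, applying it repeatedly to the factor $\ch(M_F\oplus N_G)$ splits $\ch(M\oplus N)$ into cyclic modules indexed by pairs of flags of nonempty flats of equal length.

\begin{remark}
Our isomorphism agrees with Pielasa's on every summand except the free one indexed by $(F,G)=(M,N)$. We send its generator to $x_{(M,N)}$, and he sends it to $x_{(M,\emptyset)}$. The sum of these two elements is $\iota(x_M\ot1)-\sum_{\emptyset\subsetneq G\subsetneq N}x_{(M,G)}$, which lies in the sum of the other summands. Hence our argument shows that his map is an isomorphism too.
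\end{remark}

We finish with the dual and augmented decompositions.

\begin{proof}[Proof of Theorem~\ref{thmdual}]
Reversing the partial orders does not change $R$ or $\iota$, and only swaps the two tensor factors in $\varphi$ and $\psi$. So Theorem~\ref{thmposet}, applied to the opposite posets, gives an isomorphism of graded $S$-modules
\[
\Phi'_{P,Q}:\ S\oplus\bigoplus_{p<\ho,\ q<\ho}T'_{(p,q)}[-1]\to R(P\times Q),\qquad T'_{(p,q)}:=R(P^p\times Q^q)\ot R(P_p)\ot R(Q_q).
\]
Its components are $\iota$ and the maps $u'_z:=\psi^z\circ(\id\ot\iota_{P_p,Q_q})$. Take $P$ and $Q$ to be the lattices of flats of $M$ and $N$. As before, $y_i$ acts on $T'_{(F,G)}$ through the factor whose ground set contains $i$. Tensoring with $S/Y$ gives the first decomposition.

For the second, we first show that for $i\in M$ the preimage of $I_i(M\oplus N)$ under $\Phi'_{P,Q}$ is the direct sum of
\begin{itemize}
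\item $I_i(M)\ot R(N)\subseteq S$,
\item $I_i(M^F\oplus N^G)\ot R(M_F)\ot R(N_G)\subseteq T'_{(F,G)}$ for $i\in F$,
\item the whole of $T'_{(F,G)}$ for $i\notin F$.
\end{itemize}
Let $U\subseteq P$ be the upper interval of flats containing $i$. The quotient of the source of $\Phi'_{P,Q}$ by this direct sum is the source of $\Phi'_{U,Q}$. The quotient of the target by $I_i(M\oplus N)$ is $R(U\times Q)$. Denote both quotient maps by $\rho$. Then
\[
\rho\circ\Phi'_{P,Q}=\Phi'_{U,Q}\circ\rho.
\]
Indeed, setting to zero the variables indexed by $P\setminus U$ and $(P\setminus U)\times Q$ commutes with $\iota$. For $z\in U\times Q$ it commutes with $\varphi^z$, as one sees on variables, and hence with $\psi^z$ and $u'_z$. For $z\notin U\times Q$ the image of $u'_z$ consists of multiples of $x_z$, and $\rho(x_z)=0$. Since $\Phi'_{U,Q}$ is injective, the claim follows. The case $i\in N$ is symmetric.

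Now multiply by $y_i\in S$ and sum over all $i\in M\sqcup N$. The ideal $\sum_iy_iI_i(M\oplus N)$ then corresponds under $\Phi'_{P,Q}$ to a direct sum of ideals, one in each summand. By \eqref{eqpres}, the ideal in $S$ has quotient $\ach(M)\ot\ach(N)$. The ideal in $T'_{(F,G)}$ is generated by the $y_iI_i(M^F\oplus N^G)$ with $i\in F\cup G$ and the $y_i$ with $i\notin F\cup G$, so its quotient is $\ach(M^F\oplus N^G)\ot\ch(M_F)\ot\ch(N_G)$. Passing to the quotients proves the second decomposition.
\end{proof}

\end{document}
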